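\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Crash-Proof Scrip: Efficiency of All Nash Equilibria\\
in an Auction-Based Scrip System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scrip system crashes when its users stop believing that the money will buy anything. A way to rule this out is given. In the Friedman--Halpern--Kash model of a P2P network, each job is awarded by a pay-as-bid auction in which the requester's name is withheld. It is shown that a patient user who quotes a small random fraction of his own balance secures nearly his first-best utility, whatever the others do, provided that some number of users, independent of the size of the network, remain willing to trade. It follows that \emph{every} Nash equilibrium is nearly efficient, for every money supply and for privately known costs and values. The guarantee survives sybils and collusion. No mechanism can give such a guarantee with substantially fewer willing users, or without patience that grows with the logarithm of the network size.
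\end{abstract}

\section{Introduction}\label{sec:intro}

In a peer-to-peer (P2P) network or a babysitting co-op, the members are both the customers and the suppliers. A job is usually worth more to the member who wants it than it costs the member who does it, but everyone would prefer that somebody else do the work. A common remedy is \emph{scrip}, a currency that is earned by working, spent on service, and worthless outside the system. The remedy has a well-known weakness. People work for scrip only if they expect others to work for it later. When that expectation fails, the system \emph{crashes}: everyone has money and nobody can buy anything \cite{sweeney,kfh12}.

Friedman, Halpern, and Kash \cite{fhk} introduced a formal model of these systems. They fixed the price of a job at one dollar and studied equilibria in which an agent works whenever his balance is below a threshold. Their later papers establish approximate equilibria of this kind for several types of agents \cite{kfh15}, and show that welfare rises with the money supply until a crash occurs \cite{kfh12}. Others have bounded the efficiency of threshold equilibria \cite{vxz}, improved the rule for choosing a volunteer \cite{jss}, allowed bids in a mean-field model \cite{xss}, and determined when balances remain stable \cite{aktz,syy}. This work analyzes particular equilibria or assumes that agents cooperate. It does not tell a designer that a good outcome is the one that will be played. Indeed, \cite{fhk} leaves open what other equilibria there are, whether speculation can destabilize the system, how much harm sybils and coalitions can do, and how the price could be set by bidding.

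Economists have met the same difficulty with fiat money. Their remedies include a government that promises to redeem the currency \cite{or}, a fraction of the population that is instructed to accept it \cite{aw}, and remote states of the world in which accepting it is dominant \cite{ag}. These arguments concern agents who are too small to affect anyone else. In a finite network, threats of retaliation support many more equilibria, and some participants may simply be malicious.

Another line of work looks for strategies that do well against arbitrary opponents. When the designer supplies a resource and auctions it for artificial currency, such strategies secure a constant fraction of an agent's ideal utility \cite{gbi,bft}. Cs\'oka \cite{csoka} uses them to show that all equilibria are asymptotically within a factor $1.283$ of Pareto optimal. In that setting the supply cannot dry up. When the users are the suppliers, the closest result is due to Christiano \cite{christiano}. Under his protocol, the total utility of any set of honest users is close to what they could get by dealing only with each other. His model is in some ways more general than ours; for example, feedback can be noisy. However, his bound on the loss per honest user is inversely proportional to the fraction of users who are honest. Moreover, a guarantee for a group does not give an individual a reason to join it, so it says nothing about equilibrium.

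In this paper, we show that a scrip system can be made crash-proof. We keep the model of \cite{fhk} and change the way a job is awarded. The agents who can do the job submit sealed asks without being told who wants it, and the lowest ask wins and is paid. There is no monetary policy. Call an agent \emph{active} if there is a price at which he is willing both to work and to buy. Our main result, Theorem~\ref{thm:main}, says that if $k$ other agents are active, then an agent can secure nearly the utility he would have if he could serve his own requests, whatever else happens. The number $k$ does not depend on the number $n$ of agents.

These individual guarantees nearly exhaust the utility that is available. So if $k+1$ users run the default software, then every Nash equilibrium among the rest is nearly efficient, and the default users get the same guarantee as everyone else. With discount factor $\delta$, the loss per agent is $O(\sqrt{(1-\delta)\log n})$ plus a term exponentially small in $k$. If each agent is a default user with some fixed positive probability, the factor $\log n$ disappears. With the parameters used as an example in \cite{fhk}, 2,100 default users among a million make every equilibrium more than 98\% efficient. To our knowledge, no scrip system has previously been shown to have only nearly efficient equilibria.

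The proof rests on one observation. Since the requester is anonymous, the network must offer an agent the same prices that it offers the active agents. If these prices are low, he buys cheaply. If they are high, he undercuts them and is paid well. Several of our tools are borrowed. Valuing money by the logarithm of the balance is an idea of Christiano \cite{christiano}. Our random ask adapts a standard deviation argument for first-price auctions \cite{st}. The passage from individual guarantees to all equilibria is the one used in \cite{csoka}. Active agents resemble the outside agency that Dubey and Shubik \cite{ds} place on both sides of a market, and the imitation argument in Theorem~\ref{thm:random} comes from the literature on commitment types \cite{kmrw,sw}.

We proceed as follows. Section~\ref{sec:model} describes the model and the auction. Section~\ref{sec:arbitrary} proves the guarantee, and Section~\ref{sec:strategic} applies it to equilibria. Section~\ref{sec:scale} treats the money supply, newcomers, and communities, and proves lower bounds for all mechanisms. Section~\ref{sec:sybils} deals with sybils and collusion, and Section~\ref{sec:conclusion} lists what remains open.

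\section{The Model}\label{sec:model}

There are $n\ge2$ agents, and time is divided into rounds $t=0,1,\dots$ of length $1/n$. In each round a uniformly random agent $i$ is the \emph{requester}. He privately learns the value $v\in[0,1]$ of his request, which is drawn from a distribution $F_i$. Each other agent $j$ privately learns whether he is \emph{able} to do the job, which happens with probability $\beta_j\ge\beta>0$. All these draws are independent. If $j$ does the job, then $i$ gains $v$ and $j$ loses $\alpha_j\in(0,1)$.

The model of \cite{fhk} is the case in which $v$ is always $1$ and all agents have the same $\alpha$ and $\beta$. An agent who rarely needs service can be described by putting weight on $v=0$. The type $(\alpha_i,\beta_i,F_i)$ need not be known to anyone but $i$. Our notation is as follows.
\begin{itemize}
\item $u_i^t$ is the utility of agent $i$ in round $t$.
\item $\delta\in(0,1)$ is the discount factor per unit of time, $\gamma=\delta^{1/n}$ is the discount factor per round, and $r=\ln(1/\delta)\approx1-\delta$.
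\item $U_i=n(1-\gamma)\sum_{t\ge0}\gamma^t\,\E u_i^t$ is $i$'s expected utility, scaled so that a steady flow of one util per unit of time is worth $1$.
\item $u_i^*=\E_{v\sim F_i}(v-\alpha_i)^+$ is the utility that $i$ would have if he could serve his own requests at his own cost. Here $z^+=\max(z,0)$. In the model of \cite{fhk}, $u_i^*=1-\alpha$.
\end{itemize}

By a \emph{mechanism} we mean any procedure that exchanges messages with the agents and, in each round, may assign the job to one agent who is able and consents to do it. It may know who the requester is. It does not observe values or abilities, and it has no other way to affect utility. The following proposition shows what we can hope for and what stands in the way.

\begin{proposition}\label{prop:bench}
In every mechanism, (a) every strategy profile satisfies $\sum_i U_i/\alpha_i\le\sum_i u_i^*/\alpha_i$, and (b) there is a Nash equilibrium in which no job is ever done.
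\end{proposition}

\begin{proof}
In a round in which $i$'s request is served, $\sum_j u_j^t/\alpha_j=v/\alpha_i-1$. In any other round the sum is $0$. In both cases it is at most $(v-\alpha_i)^+/\alpha_i$, where $i$ is the requester, and taking expectations gives (a). For (b), if nobody else ever works, then an agent cannot get more than $0$, which he gets by not working.
\end{proof}

By (a), no outcome Pareto dominates $(u_1^*,\dots,u_n^*)$, and if costs are equal then social welfare is at most $\sum_i u_i^*$. By (b), some assumption about behavior is needed to exclude a crash. Ours will concern only a few of the agents.

We now describe the scrip system. Money is divisible. Agent $i$ has $K_i^t$ dollars at the start of round $t$, where $K_i^0>0$, and $M=\sum_iK_i^0$ is the money supply. Each round is an auction.
\begin{enumerate}
\item The requester names a sealed \emph{limit} between $0$ and his balance.
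\item Each able agent may submit a sealed, nonnegative \emph{ask}. He is not told who the requester is.
\item If the lowest ask is at most the limit, then an agent who made that ask does the job, and the requester pays him the amount asked. Ties may be broken in any way.
\end{enumerate}
An ask is binding, just as volunteering is in \cite{fhk}. Once the round is over, anything about it may be made public. A \emph{history} records everything that happened before the current round, including the agents' private information. Given the history, agents randomize independently. (We allow coalitions to share information within a round in Section~\ref{sec:sybils}.)

\begin{definition}\label{def:active}
Fix $\rho\in(0,1]$. Agent $j$ is \emph{active} at a history if there is a price $q_j\ge0$ such that, in the current round, (i) he asks at most $q_j$ whenever he is able to do the job, and (ii) if he is the requester, he names a limit of at least $q_j$ with probability at least $\rho$.
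\end{definition}

An active agent makes no promise about the value of money. He may change $q_j$ in every round, and he need not know who else is active. An altruist who works for free is active, with $q_j=0$. As we are about to see, so is an agent who looks after his own interests in a simple way.

\section{The Game Under Arbitrary Play}\label{sec:arbitrary}

Fix $B\ge4$ and $\eta\in(0,1)$, and let
\[
\lambda=\ln(1/\eta),\qquad k=\left\lceil\frac{3\lambda}{\rho\beta}\right\rceil .
\]
Imagine an agent who acts as if having $x$ dollars were worth $B\ln x$ utils. When his balance is $x$, receiving a payment of
\[
\pi(y)=x\,(e^{y/B}-1)
\]
dollars is worth exactly $y$ utils to him.

\begin{definition}
The \emph{proportional strategy} $S_{B,\eta}$ for agent $i$ is the following. When he is able to do a job, he asks $\pi(\alpha_i+Z)$. Here $Z=(1-\alpha_i)\eta^{W}$, and $W$ is drawn afresh, uniformly from $[0,1]$. When he is the requester, he names the limit $\pi(1)$ if $v>\alpha_i$, and the limit $0$ otherwise.
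\end{definition}

The agent needs to know only his own cost, value, and balance. Since $\pi(1)<x/3$, his balance stays positive. His ask never exceeds $\pi(1)$, so he is active whenever $\Pr_{v\sim F_i}(v>\alpha_i)\ge\rho$.

\begin{theorem}\label{thm:main}
Suppose that at every history at least $k$ agents other than $i$ are active. If $i$ plays $S_{B,\eta}$, then, whatever the strategies of the others,
\[
U_i\ \ge\ u_i^*-\epsilon_i,\qquad\text{where}\qquad
\epsilon_i=4\eta+\frac{2\alpha_i^2}{B}+rB\ln\frac{M}{K_i^0}.
\]
\end{theorem}

If the initial balances are equal and $B=\max\{4,\ \alpha_i\sqrt{2/(r\ln n)}\}$, then
\begin{equation}\label{eq:rate}
\epsilon_i\le4\eta+3\alpha_i\sqrt{r\ln n}+4r\ln n .
\end{equation}

We prove the theorem one round at a time. Fix a history; in the next two lemmas, all probabilities are conditional on it. An agent who is not the requester learns nothing else about the current request. So we can imagine that, before the requester is drawn, each agent $j\ne i$ learns whether he would be able and writes down the ask $A_j$ that he would submit, with $A_j=\infty$ if he would submit none. Independently, he writes down the limit he would name as the requester. The requester is then drawn, and his ask is discarded. Let
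\[
Q=\min_{j\ne i}A_j .
\]
If $i$ is the requester, then $Q$ is the price he faces. For $P>0$, let $s(P)$ be the probability that $i$ does a job for an active requester in this round, if he asks $P$ whenever he is able. The first lemma says that if $i$ often cannot buy at a price, then he can often sell at it.

\begin{lemma}\label{lem:two}
If at least $k$ agents other than $i$ are active, then for all $P>0$,
\[
s(P)\ \ge\ \frac{2\lambda}{n}\bigl(\Pr(Q>P)-\eta\bigr).
\]
\end{lemma}

\begin{proof}
Consider the active agents other than $i$. Suppose first that at least $\lambda/\beta$ of them have $q_j\le P$. Then $Q>P$ only if all of these are unable, so $\Pr(Q>P)\le(1-\beta)^{\lambda/\beta}\le\eta$, and there is nothing to prove.

Otherwise, at least $k-\lambda/\beta\ge2\lambda/(\rho\beta)$ of them have $q_j>P$. For each such $j$, consider the event that $j$ is the requester, his limit is at least $P$, agent $i$ is able, and $Q>P$. These four conditions are independent, so the event has probability at least $\rho\beta\Pr(Q>P)/n$. When it occurs, $i$'s ask is the unique lowest one and is within the limit, so he gets the job. The events for different $j$ are disjoint. Hence $s(P)\ge(2\lambda/n)\Pr(Q>P)$.
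\end{proof}

Define $i$'s \emph{gain} in round $t$ to be his real utility plus the change in the imagined value of his money:
\[
G^t=u_i^t+B\ln\bigl(K_i^{t+1}/K_i^t\bigr).
\]

\begin{lemma}\label{lem:round}
Suppose that $i$ plays $S_{B,\eta}$. If at least $k$ agents other than $i$ are active, then
\[
\E G^t\ \ge\ \frac1n\Bigl(u_i^*-\frac{2\alpha_i^2}{B}-4\eta\Bigr).
\]
Without any assumption on the others, the same bound holds with $2$ in place of $4\eta$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_i$ and $c=1-\alpha$, and let $\psi(z)=\Pr(Q>\pi(\alpha+z))$.

We first consider what happens if $i$ is the requester. Paying $\pi(y)$ lowers $B\ln K_i$ by
\[
h(y)=-B\ln\bigl(2-e^{y/B}\bigr).
\]
The derivative $h'(y)=e^{y/B}/(2-e^{y/B})$ is positive and convex on $[0,B/4]$. It equals $1$ at $0$ and is less than $2$ at $B/4$. Thus $h'(y)\le1+4y/B\le2$ on this interval, which contains $[0,1]$. Since $h(0)=0$, it follows that
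\begin{equation}\label{eq:h}
h(y)\le\alpha+\frac{2\alpha^2}{B}+2(y-\alpha)^+\qquad\text{for }0\le y\le1.
\end{equation}
Define $Y\in[0,\infty]$ by $Q=\pi(Y)$. We claim that
\begin{equation}\label{eq:buy}
G^t\ \ge\ (v-\alpha)^+-\frac{2\alpha^2}{B}-2\min\{(Y-\alpha)^+,\,c\}.
\end{equation}
There are three cases. If $v\le\alpha$, then $i$ pays nothing, so $G^t\ge0$. If $v>\alpha$ and $Y\le1$, then $G^t=v-h(Y)$, and \eqref{eq:h} applies. If $v>\alpha$ and $Y>1$, then $G^t=0$, while the minimum in \eqref{eq:buy} equals $c\ge v-\alpha$. This proves the claim. The expectation of the minimum is $\int_0^c\psi(z)\,dz$. So the rounds in which $i$ is the requester contribute at least
\begin{equation}\label{eq:buyE}
\frac1n\Bigl(u_i^*-\frac{2\alpha^2}{B}-2\int_0^c\psi(z)\,dz\Bigr)
\end{equation}
to $\E G^t$.

Now suppose that $i$ is not the requester. If he gets the job, then $G^t=-\alpha+(\alpha+Z)=Z$, and otherwise $G^t=0$. In particular $G^t\ge0$, which together with \eqref{eq:buyE} proves the last sentence of the lemma. The variable $Z$ has density $1/(\lambda z)$ on $[c\eta,c]$, and it is independent of the other draws in the round. By Lemma~\ref{lem:two}, the jobs that $i$ does contribute at least
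\begin{equation}\label{eq:sellE}
\int_{c\eta}^{c}z\,s\bigl(\pi(\alpha+z)\bigr)\frac{dz}{\lambda z}
\ \ge\ \frac2n\int_{c\eta}^{c}\bigl(\psi(z)-\eta\bigr)\,dz .
\end{equation}
When we add \eqref{eq:buyE} and \eqref{eq:sellE}, the integrals of $\psi$ over $[c\eta,c]$ cancel. The remaining error terms are $2\int_0^{c\eta}\psi\le2\eta$ and $2\eta(c-c\eta)\le2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_t=\ln(K_i^t/K_i^0)$, so that $u_i^t=G^t-B(a_{t+1}-a_t)$. The increments of $a_t$ are bounded and $a_0=0$. Summation by parts gives
\[
\sum_{t\ge0}\gamma^t(a_{t+1}-a_t)=(1-\gamma)\sum_{t\ge0}\gamma^ta_{t+1}.
\]
Since $n(1-\gamma)\le r$, we get
\begin{equation}\label{eq:abel}
U_i\ \ge\ n(1-\gamma)\sum_{t\ge0}\gamma^t\,\E G^t\ -\ rB\sum_{t\ge0}(1-\gamma)\gamma^t\,\E a_{t+1}^+ .
\end{equation}
By Lemma~\ref{lem:round}, the first term is at least $u_i^*-2\alpha_i^2/B-4\eta$. Nobody can have more than $M$ dollars, so $a_{t+1}^+\le\ln(M/K_i^0)$. The weights $(1-\gamma)\gamma^t$ sum to $1$, and the theorem follows.
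\end{proof}

The proof makes no use of a steady state. Prices may rise or fall by any amount, and the theorem can be applied starting from any history at which $i$ has a positive balance. So speculation by the others cannot take the guarantee away.

It may help to see what each feature of the auction does. Suppose that everyone except the proportional players stops working and tries to spend his money. The proportional players serve them at first. But with each job their asks rise geometrically, and soon they can be afforded only by those who work. With a fixed price, the same run fills every threshold player up to his threshold, after which nobody volunteers again. Suppose instead that hoarders underbid everyone in order to collect the money. Then prices fall, and the proportional players are served without working. Anonymity stops the hoarders from being selective. If names were announced, they could work for free for everyone except $i$, leaving him no way to earn anything.

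\section{The Game Under Strategic Play}\label{sec:strategic}

A rational agent can always switch to the proportional strategy. The others may retaliate, but Theorem~\ref{thm:main} already allows for that. Call an agent a \emph{default user} if he plays $S_{B,\eta}$ regardless of his incentives, for example because he has not modified his software. The remaining agents are \emph{strategic}.

\begin{theorem}\label{thm:nash}
Suppose that there are at least $k+1$ default users $j$ with $\Pr_{v\sim F_j}(v>\alpha_j)\ge\rho$. In every Nash equilibrium of the game among the strategic agents, every agent $i$, strategic or not, has $U_i\ge u_i^*-\epsilon_i$. If costs are equal, then social welfare is within $\sum_i\epsilon_i$ of the maximum over all mechanisms and all strategy profiles.
\end{theorem}

\begin{proof}
For each $i$, at least $k$ other agents are active at every history. If $i$ is a default user, then Theorem~\ref{thm:main} applies directly. If he is strategic and had $U_i<u_i^*-\epsilon_i$, then by the same theorem he would gain by switching to $S_{B,\eta}$. The statement about welfare follows from Proposition~\ref{prop:bench}(a).
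\end{proof}

The same proof covers coarse correlated equilibria, Bayesian equilibria with privately known types, and approximate equilibria, for which the approximation error is added to $\epsilon_i$. It also says something when there are no default users. Suppose that all agents have $\Pr(v>\alpha_i)\ge\rho$. If a strategy profile leaves more than $k$ of them below $u_i^*-\epsilon_i$, then any $k+1$ of those agents would all gain by switching together.

The example in \cite{fhk} has $\alpha=0.1$, $\beta=0.01$, and $\delta=0.9999$; since $v=1$, we can take $\rho=1$. Let $n=10^6$, with equal balances, and choose $B=4$ and $\eta=0.001$. Then $k=2073$ and
\[
\epsilon_i\le0.004+0.005+0.0056<0.015,
\]
while $u_i^*=0.9$. In every equilibrium, every agent gets more than 98\% of his first-best utility.

The bound \eqref{eq:rate} deteriorates if $n$ grows while $\delta$ stays fixed, because a single agent might be made to earn almost all of the money. But this cannot happen to many agents at once. That observation gives a bound that is uniform in $n$.

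\begin{theorem}\label{thm:random}
Suppose that initial balances are equal and that $\Pr_{v\sim F_j}(v>\alpha_j)\ge\rho$ for all $j$. Let each agent be a default user with probability $\phi\in(0,1)$, independently and privately, where $\phi(n-1)\ge3k$. Then in every Bayesian Nash equilibrium,
\[
\frac1n\sum_i(u_i^*-U_i)^+\ \le\ \epsilon,\qquad\text{where}\qquad
\epsilon=6\eta+\frac2B+rB\ln\Bigl(1+\frac1\phi\Bigr).
\]
If costs are equal, then the amount that a default user would gain by playing a best response is at most $\epsilon/(1-\phi)$, on average over the agents.
\end{theorem}

\begin{proof}
Let $\E_i$ denote expectation conditional on $i$ being a default user, and let $V_i$ be his utility in that case. By the Chernoff bound, the probability that fewer than $k$ other agents are default users is at most $e^{-\phi(n-1)/8}\le e^{-9\lambda/8}\le\eta$. The two parts of Lemma~\ref{lem:round} therefore give $\E_iG^t\ge(u_i^*-2/B-6\eta)/n$. Let $\mu=M/n$. By \eqref{eq:abel},
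\[
(u_i^*-V_i)^+\le6\eta+\frac2B+rB\sum_{t\ge0}(1-\gamma)\gamma^t\,\E_i\ln\bigl(1+K_i^{t+1}/\mu\bigr).
\]
For every $t$ we have $\sum_i\E_iK_i^t\le\sum_i\E K_i^t/\phi=M/\phi$. By Jensen's inequality,
\[
\frac1n\sum_i\E_i\ln\bigl(1+K_i^t/\mu\bigr)\le\ln(1+1/\phi).
\]
Hence $\frac1n\sum_i(u_i^*-V_i)^+\le\epsilon$.

Let $W_i$ be $i$'s equilibrium utility when he is strategic. If he plays $S_{B,\eta}$, then the game unfolds exactly as it does when he is a default user. So $W_i\ge V_i$, and $U_i=\phi V_i+(1-\phi)W_i\ge V_i$. This proves the first claim. If costs are equal, then Proposition~\ref{prop:bench}(a) gives
\[
(1-\phi)\sum_i(W_i-V_i)=\sum_i(U_i-V_i)\le\sum_i(u_i^*-V_i)\le n\epsilon .\qedhere
\]
\end{proof}

Thus, for any fixed $\phi>0$, a suitable choice of $B$ and $\eta$ makes the average loss in every equilibrium of every sufficiently large system $O(\sqrt{1-\delta})$. The last part of the theorem shows that the default users give up very little.

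Auctions with real-valued bids do not always have exact equilibria. To show that our results do not owe anything to this, we check that they survive when quotes have finite precision, in which case equilibria exist.

\begin{proposition}\label{prop:exist}
Let $\eta\le1/8$ and $0<\tau\le\eta\min_iK_i^0/B$. Require all asks and limits in round $t$ to be multiples of $\tau2^{-t}$ in $[0,M]$, and let $S_{B,\eta}$ round its quotes up. Then Theorems~\ref{thm:main}, \ref{thm:nash}, and~\ref{thm:random} hold with the coefficient of $\eta$ doubled. If each $F_i$ has finite support, then the games in Theorems~\ref{thm:nash} and~\ref{thm:random} have equilibria.
\end{proposition}

\begin{proof}
Suppose that a proportional player has balance $x\ge2^{-t}K_i^0$ in round $t$. Then $\tau2^{-t}\le\eta x/B\le\pi(y+\eta)-\pi(y)$ for all $y\ge0$, so $\pi(y)$ is rounded to at most $\pi(y+\eta)$. In particular, his limit is at most $\pi(9/8)<x/3$, and the assumption on $x$ holds in every round by induction. Rounding is monotone, so it does not affect whether he is active.

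Since $e^{9/32}<4/3$, we have $h'\le2$ on $[0,1+\eta]$. Thus \eqref{eq:buy} holds with $c+\eta$ in place of $c$, and the integral in \eqref{eq:buyE} now runs over $[0,c+\eta]$. A job still yields a gain of at least $Z$, so the right side of \eqref{eq:sellE} is a valid lower bound once $\psi(z)$ is replaced by $\psi(z+\eta)$. After cancellation, the error is at most $2(c\eta+\eta)+2\eta\le6\eta$. In the last sentence of Lemma~\ref{lem:round}, the constant $2$ becomes $2(1+\eta)\le3$. The rest of each proof is unchanged.

For existence, note that the game truncated after $T$ rounds is finite, so it has an equilibrium in behavior strategies. There are countably many information sets, so some subsequence of these equilibria converges at all of them as $T\to\infty$. Utilities are bounded and discounted, hence continuous under such convergence, and the limit is an equilibrium. (This is the argument of \cite{fl}.)
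\end{proof}

\section{Social Welfare and Scalability}\label{sec:scale}

In a fixed-price system, the designer must choose the money supply with care. Here its size is irrelevant, since only the ratio $M/K_i^0$ appears in Theorem~\ref{thm:main}. That ratio appears inside a logarithm, which makes newcomers easy to handle. A newcomer who is given only $M/n^3$ dollars has a loss at most three times the bound for an agent with an equal share. Yet all such grants together amount to at most $1/n$ of one equal share.

A single currency also suffices for overlapping communities. Suppose that each request belongs to a category $g$, which is announced before asks are submitted, and that values, costs, and abilities depend on the category. Let $\theta_g$ be the probability that a request of agent $i$ is in category $g$.

\begin{proposition}\label{prop:comm}
Suppose that for each $g$ with $\theta_g>0$, agent $i$ can do a job in category $g$ with probability at least $\beta$, at cost $\alpha_{i,g}$. Suppose also that at every history there are $k$ other agents $j$ with a price $q_{j,g}$ such that (i) $j$ can do a job in category $g$ with probability at least $\beta$, and then asks at most $q_{j,g}$, and (ii) with probability at least $\rho\theta_g$, a request of $j$ is in category $g$ and has a limit of at least $q_{j,g}$. Let $i$ play $S_{B,\eta}$ in these categories, using his cost for the category and a single balance. Then Theorem~\ref{thm:main} holds with $u_i^*=\sum_g\theta_g\E[(v-\alpha_{i,g})^+\mid g]$ and $\alpha_i=\max_g\alpha_{i,g}$.
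\end{proposition}

\begin{proof}
Restrict attention to requests in category $g$. The lower bound in Lemma~\ref{lem:two} and the probability that $i$ is the requester are both multiplied by $\theta_g$. So these requests contribute at least $\theta_g$ times the bound of Lemma~\ref{lem:round} for that category. Sum over $g$ and apply \eqref{eq:abel}.
\end{proof}

We now ask whether a more elaborate mechanism, such as a reputation system, could give the same guarantee under weaker assumptions. A mechanism, together with a recommended strategy for each agent, is \emph{$(\kappa,\epsilon)$-safe} if, whenever at least $\kappa$ agents follow the recommendation, each of them has $U_i\ge u_i^*-\epsilon$ no matter what the rest do. If all agents have $\Pr(v>\alpha_i)\ge\rho$, then the auction is $(k+1,\max_i\epsilon_i)$-safe by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Suppose that all agents have the same type $(\alpha,\beta,F)$, and that some mechanism is $(\kappa,\epsilon)$-safe, where $1\le\kappa\le n$ and $\epsilon\ge0$.
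\begin{enumerate}
\item[(a)] $\epsilon\ge(1-\beta)^{\kappa-1}u^*$, where $u^*$ is the common value of $u_i^*$.
\item[(b)] Let $\alpha=1/2$, and let $v$ be $1$ with probability $1/4$ and $0$ otherwise. For every integer $L\ge1$ such that $m=n2^{-L}\ge2\kappa$,
\[
\epsilon\ \ge\ \frac{1-\delta^L}{32}-2^Le^{-m/8}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let exactly $\kappa$ agents follow the recommendation, and let the rest never work. A request of one of the $\kappa$ agents can be served only if one of the other $\kappa-1$ is able, and the group bears the cost of every job. So its total utility is at most $\kappa u^*(1-(1-\beta)^{\kappa-1})$.

For (b), the idea is that in each unit of time half of the remaining agents take one last service and leave, and the mechanism cannot tell in advance who they are. Call rounds $\ell n,\dots,(\ell+1)n-1$ \emph{day} $\ell$. Give round $t$ the weight $w_t=n(1-\gamma)\gamma^t$. All counts below are weighted in this way. Let $\Gamma_\ell=(1-\delta)\delta^\ell$, which is the sum of $w_t/n$ over day $\ell$.

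Each agent $j$ independently draws $\sigma_j\in\{0,\dots,L\}$, where $\Pr(\sigma_j=\ell)=2^{-\ell-1}$ for $\ell<L$ and $\Pr(\sigma_j=L)=2^{-L}$. The agents in $H=\{j:\sigma_j=L\}$ always follow the recommendation. An agent with $\sigma_j=\ell<L$ follows it until the first time on day $\ell$ that he is the requester. In that round he does what is recommended for $v=1$, and he never works again. If he is not the requester at any time on day $\ell$, he stops working at the end of that day.

Fix $\ell<L$. Conditional on $\sigma_j>\ell$, consider the expected count of $j$'s requests on day $\ell$ that have value $1$ and are served. Write it as $a_j+b_j$, where $a_j$ comes from his first request of the day and $b_j$ from the later ones. Let $c_j$ be the expected count of the jobs he does that day. In round $\ell n+d$, the probability that $j$ is the requester and has already been the requester that day is at most $(1/n)(d/n)$. The weights decrease in $d$, and the average of $d/n$ is less than $1/2$. Hence $b_j\le\Gamma_\ell/8$.

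Now condition instead on $\sigma_j=\ell$. Until $j$'s first request of the day, play has the same distribution as before. So his expected count of jobs is at most $c_j$. At that request he acts as if $v=1$, which previously happened with probability $1/4$, so his expected count of services received is at least $4a_j$. Agents with $\sigma_j<\ell$ do no jobs. The events $\sigma_j=\ell$ and $\sigma_j>\ell$ are equally likely, and every service received is a job done. Therefore
\[
\sum_j(a_j+b_j+4a_j)\le2\sum_jc_j ,
\]
and so
\[
\sum_j\Bigl(a_j+b_j-\frac{c_j}2\Bigr)\le\frac34\sum_jb_j\le\frac3{32}\,n\Gamma_\ell .
\]
Play through day $\ell$ is the same for all values $\sigma_j>\ell$. So the expected total utility of $H$ on day $\ell$ is $2^{-L}$ times the left side, which is at most $3m\Gamma_\ell/32$. From day $L$ on, only members of $H$ work. Since $u^*=1/8$ and $\E|H|=m$, their expected total utility over those days is at most $m\delta^L/8$. Adding up,
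\[
\E\sum_{j\in H}U_j\ \le\ m\Bigl(\frac18-\frac{1-\delta^L}{32}\Bigr).
\]

On the other hand, if $|H|\ge\kappa$, then safety gives $H$ a total of at least $|H|(1/8-\epsilon)$. If $|H|<\kappa$, the total is at least $-n/2$, because there is at most one job per round. By the Chernoff bound, this second case has probability at most $e^{-m/8}$. Thus
\[
\E\sum_{j\in H}U_j\ \ge\ m(1/8-\epsilon)-(\kappa/8+n/2)e^{-m/8}\ \ge\ m(1/8-\epsilon)-ne^{-m/8}.
\]
Comparing the two bounds and dividing by $m$ gives (b).
\end{proof}

For $\beta\le1/2$ and constant $\rho$ and $u^*$, part (a) shows that $\Omega(\beta^{-1}\ln(1/\epsilon))$ compliant agents are needed as $\epsilon\to0$. This matches our $k$ up to a constant factor. If $\kappa\le\sqrt n/2$, we can take $L=\lfloor\frac12\log_2n\rfloor$ in part (b). As $n$ grows, the loss then tends to $0$ only if $r\ln n$ does. By \eqref{eq:rate}, this is exactly the condition under which the auction's loss can be made arbitrarily small with a bounded number of active agents.

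\section{Sybils and Collusion}\label{sec:sybils}

A sybil is an extra account that is controlled by an existing user. We count sybils among the $n$ agents and treat all the attackers' accounts as one coalition $C$. The coalition acts as a single player. It sees everything its members see, including whether the current requester is one of them. It is always able to do a job, wins all ties, and can move money among its accounts. When it makes a request, it can even decide which other agents are able to serve it.

\begin{theorem}\label{thm:sybil}
Theorem~\ref{thm:main} holds against any such coalition that contains neither $i$ nor the $k$ active agents. Suppose further that there are more than $k$ agents outside $C$, and that they all play $S_{B,\eta}$ and have $\Pr(v>\alpha_j)\ge\rho$. Then the expected discounted rate at which $C$ receives service exceeds the rate at which it provides service by at most $\sum_{j\notin C}\epsilon_j/\alpha_j$.
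\end{theorem}

\begin{proof}
If the requester is outside $C$, then that is all the coalition knows about him. For $j\in C$, let $A_j$ be the ask that $j$ submits in this case. Lemma~\ref{lem:two} and the bounds \eqref{eq:buyE} and \eqref{eq:sellE} involve only requests made by $i$ or by an active agent. They do not depend on how ties are broken, or on the abilities, balances, or mutual independence of the members of $C$. So they continue to hold. On a request from $C$, agent $i$'s gain is $Z$ or $0$, which is nonnegative. Thus Lemma~\ref{lem:round} and Theorem~\ref{thm:main} hold.

For $j\notin C$, let $R_j$ and $J_j$ count the services he receives and the jobs he does, in expectation and with the weights $n(1-\gamma)\gamma^t$. Each service that he receives is worth at most $\alpha_j+(v-\alpha_j)^+$, so $U_j\le u_j^*-\alpha_j(J_j-R_j)$. Since $U_j\ge u_j^*-\epsilon_j$, we get $J_j-R_j\le\epsilon_j/\alpha_j$. The sum of $J_j-R_j$ over $j\notin C$ is the coalition's net receipt of service.
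\end{proof}

So the amount of free riding is small compared with the number of honest users, even if they are a tiny minority of the accounts. Sybils that bring no money do not change $\epsilon_i$ at all. Even counterfeiting does limited damage, because the proof uses $M$ only as an upper bound on $i$'s balance. An attacker who multiplies the money supply by a thousand adds less than $7rB$ to $\epsilon_i$.

\section{Conclusion}\label{sec:conclusion}

No mechanism can stop a population from unanimously refusing to work. We have shown that, once prices are set by an anonymous auction, this is nearly the only way for a scrip system with patient users to fail. A bounded number of active users lets every individual secure nearly his first-best utility, and so makes every equilibrium nearly efficient. Several questions remain.
\begin{itemize}
\item For small $r\ln n$, the auction loses $O(\sqrt{r\ln n})$, while our lower bound is $\Omega(r\ln n)$. We do not know the best possible rate.
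\item Theorem~\ref{thm:lower} concerns guarantees against arbitrary behavior. Fewer active agents might be enough if one asks only that all subgame-perfect equilibria be efficient.
\item The proportional strategy is safe, but we do not claim that it is an exact best response. We have bounded the utilities in all equilibria without describing the equilibria themselves.
\item Proposition~\ref{prop:comm} assumes that an agent can provide the kinds of service that he requests. If agents specialize, the others can turn relative prices against him, and our argument no longer gives efficiency.
\end{itemize}

We have also assumed a trustworthy ledger, and that the winner of an auction cannot back out after learning whom he is to serve. An implementation would have to enforce this, for example by delivering the service anonymously.

\end{document}
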